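# Exact robust nonlinear MPC by successive convexification, up to a sharp disturbance threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lishkova and Cannon showed that successive convexification with feasible iterates is non-conservative when there are no disturbances. We extend this to all strongly convex disturbance sets whose radius is below an explicit threshold ε\*. Each iteration is one second-order cone program of polynomial size, every iterate is robustly feasible, and the accumulation points are stationary for the exact robust problem. The threshold is sharp for every horizon: at any larger radius, checking robust feasibility is NP-hard. The closed loop is exponentially input-to-state stable for any number of iterations per time step. For small convex disturbance sets of any shape the conservatism is of second order, and this order is optimal unless P = NP.

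## 1. Previous results

Consider the system
$$x_{t+1}=f(x_t,u_t)+w_t,\qquad w_t\in W,\quad x_t\in X,\quad u_t\in U .$$
Lishkova and Cannon [1] optimize predicted inputs $u_k=Kx_k+c_k$ by a sequence of convex programs that can be stopped at any iteration. They have two main results.

- For $W=\{0\}$, the limit satisfies the first-order conditions of the original nonlinear problem [1, Theorem 3].
- With disturbances, trajectories are enclosed in boxes. The scheme is recursively feasible, and its average stage cost is at most a worst-case constant $\beta$ [1, Theorems 5 and 6].

Section 8 gives three limitations. The nominal iteration can stop at a local maximum, although [1] states convergence to a local minimum. The robust scheme is conservative at first order in the size of $W$. It also need not be input-to-state stable (ISS).

Later work improves the enclosures. Buerger and Cannon [2] use ellipsoids and a line search, and prove practical ISS. Badalamenti et al. [3] optimize polytopic tubes in one convex program and prove convergence to an invariant set. Leeman, Köhler and Zeilinger [4] prove ISS for solutions of a nonconvex program that bounds linearization errors. These methods, like convex restriction [5], impose only sufficient conditions for robust feasibility.

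Three other lines of work come closer to exactness.

- Houska and Diehl [6] relax the worst-case problem to a concave one that is exact in special cases. Floudas and Stein [7] refine such relaxations by subdivision.
- Lew, Bonalli and Pavone [8] describe convex hulls of reachable sets by extremal trajectories indexed by a sphere, which they sample.
- Smooth regular images of sufficiently curved convex sets are convex (Polyak [9]; Reißig, and Weber and Reißig [10]). Iterating such one-step estimates gives smallness conditions of the kind used here.

Convexity of small reachable sets is therefore known. To my knowledge, the new results are an MPC iteration with feasible iterates that is exact throughout an explicit range $\varepsilon<\varepsilon^*$, and the proof that this range cannot be enlarged.

## 2. Setting and results

Norms are Euclidean or the induced operator norms. The sets $X\subset\mathbb R^n$, $U$ and $X_f\subseteq X$ are compact polytopes, and $W$ is compact with $0\in W$. Fix a gain $K$ and a horizon $N\ge2$. Put
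$$F(x,v)=f(x,Kx+v),\qquad Z=\{(x,v):x\in X,\ Kx+v\in U\}.$$

A *plan* $c=(c_0,\dots,c_{N-1})$ generates $x_0=x\in X$ and $x_{k+1}=F(x_k,c_k)+w_k$. Let $\Phi(x)$ be the set of plans for which $(x_k,c_k)\in Z$ for $k<N$ and $x_N\in X_f$, for **every** $w\in W^N$. It contains the feasible plans of every safe tube method with the same $K$, $N$ and $X_f$.

Let $Q,R,P\succ0$ and $\ell(x,u)=|x|_Q^2+|u|_R^2$. Let $J(x,c)=\sum_{k<N}\ell(x_k,Kx_k+c_k)+|x_N|_P^2$, evaluated at $w=0$. The exact robust problem is
$$\min\{J(x,c):c\in\Phi(x)\}.\tag{P}$$
For $W=\{0\}$ this is the problem of [1, Theorem 3], with zero reference.

**(A1)** $F$ has a locally Lipschitz derivative. On $Z$, the singular values of $\partial_xF$ lie in $[\sigma,\lambda]$ with $\sigma>0$, we have $\|\partial_vF\|\le b$, and $DF$ is $L$-Lipschitz with $L>0$.

**(A2)** $W$ is *$\varepsilon$-convex*: it is an intersection of closed balls of radius at most $\varepsilon$, where $\varepsilon>0$.

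**(A3)** (Used only for the closed loop.) $X_f$ contains a ball of radius $r_f>0$ about $0$. For $x\in X_f$ we have $Kx\in U$, $F(x,0)+W\subseteq X_f$, and $|F(x,0)|_P^2+\ell(x,Kx)\le|x|_P^2$.

### The threshold

Let $T$ be the strictly lower triangular $N\times N$ matrix with entries $T_{ij}=\lambda^{i-j-1}\sigma^{-(i-j)/2}$ for $0\le j<i<N$. Define
$$\tau=\|T\|,\qquad \boxed{\varepsilon^*=\frac1{L\tau^2}},\qquad q=\frac{\varepsilon}{\varepsilon^*}.$$
As $N\to\infty$, $\tau$ increases to $\sum_{m\ge1}\lambda^{m-1}\sigma^{-m/2}$. Row and column sums give the upper bound, and the all-ones vector gives the lower bound. Thus $\varepsilon^*$ decreases from $\sigma/L$ at $N=2$ to
$$\varepsilon^*_\infty=\big(\max\{\sqrt\sigma-\lambda,\,0\}\big)^2/L .$$
Radii below $\varepsilon_\infty^*$ are admissible for all horizons.

### The iteration

Fix $x$. Each inequality defining $Z$ at a stage $k<N$, or $X_f$ at stage $N$, has the form
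$$G_i(c,w)=a^\top x_k+a'^\top c_k-a''\le0 .$$
We scale it so that $|a|\in\{0,1\}$. The $c_k$ term is absent if $k=N$, and we omit the inequalities saying $x_0\in X$. Put $\varphi_i(c)=\max_wG_i(c,w)$. These functions are continuous, and $\Phi(x)=\{c:\varphi_i(c)\le0\text{ for all }i\}$ is compact.

If $k=0$ or $a=0$, then $G_i$ is affine in $c$ and independent of $w$. Write $g_i$ for its gradient. All estimates below are trivial for such constraints.

For the other constraints, let $s(p)$ maximize $p^\top w$ over $W$. A *sweep* $\Psi$ takes $w\in W^k$, simulates the trajectory, and computes
$$p_k=a,\qquad p_j=\partial_xF(x_j,c_j)^\top p_{j+1},\qquad \Psi(w)_j=s\big(p_{j+1}/|p_{j+1}|\big)\quad(0\le j<k).$$
This is the Krylov–Chernousko iteration [11], applied to the disturbance.

Suppose $q<1$ and $c\in\Phi(x)$. Section 3 shows that the sweeps converge to the unique maximizer $w^i(c)\in W^k$ of $G_i(c,\cdot)$. Put $g_i(c)=\nabla_cG_i(c,w^i(c))$ and
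$$M=L\Big(1+\frac{b^2\tau^2}{1-q}\Big)\max\{1,\lambda\}^{N-1}.$$
Let $\mu>0$ be a Lipschitz constant of $\nabla_cJ$ on $(U-KX)^N$, uniform in $x\in X$.

**One iteration**, from $c\in\Phi(x)$ with tolerance $\eta\in(0,1]$:

1. For each $i$, perform enough sweeps to obtain $\tilde w^i$ and $\tilde g_i=\nabla_cG_i(c,\tilde w^i)$ with
$$0\le\varphi_i(c)-G_i(c,\tilde w^i)\le\eta,\qquad|\tilde g_i-g_i(c)|\le\eta.\tag{1}$$
Set $\bar\varphi_i=\min\{0,\,G_i(c,\tilde w^i)+\eta\}$.
2. Replace $c$ by $c+d$, where $d$ solves
$$\min_d\ \nabla_cJ(x,c)^\top d+\tfrac\mu2|d|^2\quad\text{s.t.}\quad\bar\varphi_i+\tilde g_i^\top d+\eta|d|+\tfrac M2|d|^2\le0\ \ \text{for all }i.\tag{S}$$

Program (S) is a second-order cone program of moving-balls type [12]. It has one constraint for each nominal constraint and no tube variables.

We measure stationarity on $\Phi(x)$ by
$$e(c)=\min\Big\{\Big|\nu_0\nabla_cJ+\sum_i\nu_ig_i(c)\Big|+\sum_i\nu_i|\varphi_i(c)|\ :\ \nu\ge0,\ \nu_0+\sum_i\nu_i=1\Big\}.$$
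Since the maximizers are unique, $e(c)=0$ is exactly the Fritz John condition for the semi-infinite program (P). The Mangasarian–Fromovitz qualification (MFCQ) holds at $c$ if some $d$ satisfies $g_i(c)^\top d<0$ for all $i$ with $\varphi_i(c)=0$. It forces $\nu_0>0$ at a Fritz John point, which gives the KKT conditions.

### Main results

**Theorem 1 (exactness below the threshold).** Assume (A1), (A2) and $\varepsilon<\varepsilon^*$.

(a) Step 1 needs $O\big((N+\log(1/\eta))/(1-q)\big)$ sweeps per constraint. The implied constant depends only on $\sigma,\lambda,b,L,\varepsilon$. The same work gives a test that accepts only plans in $\Phi(x)$ and accepts every plan with $\max_i\varphi_i\le-\eta$.

(b) From any $c^0\in\Phi(x)$, with any tolerances $\eta_l\in(0,1]$, every program (S) is feasible, every iterate $c^l$ lies in $\Phi(x)$, and the cost never increases.

(c) If $\sum_l\eta_l^2<\infty$, then $\sum_le(c^l)^2<\infty$, so $\min_{l<m}e(c^l)=O(m^{-1/2})$. Every accumulation point is a Fritz John point of (P), and a KKT point if MFCQ holds there. If one accumulation point is isolated among the Fritz John points, the whole sequence converges.

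(d) Suppose $\sum_l\eta_l^2<\infty$ and MFCQ holds on $\Phi(x)$. After each iteration, draw a plan uniformly from the ball of fixed radius $\varrho>0$ about the iterate. Adopt it if it is cheaper and passes the test in (a) with tolerance $\eta_l$. Then almost surely every accumulation point is a **local minimizer** of (P).

**Theorem 2 (sharpness).** Fix $0<\sigma<\lambda$ and $L>0$. The instances below have state dimension $n+1$, satisfy (A1), and are given by explicit formulas with rational coefficients.

(a) Fix $N\ge2$ and a rational $\varepsilon>\varepsilon^*$, and let $W$ be the ball of radius $\varepsilon$ about $0$. There is $C_0>0$ such that, with $\delta=C_0n^{-4}$, it is NP-hard to distinguish these cases:

- the zero plan has $\max_i\varphi_i\le-\delta$;
- every plan has $\max_i\varphi_i\ge\delta$.

If $\lambda<1$, the instances also satisfy (A3).

(b) Let $N=2$. There are $C_1,r_0>0$ with the following property. For each fixed rational $r\in(0,r_0]$, it is NP-hard to compute $\varphi_i$ within $C_1r^2$ when $W$ is a cube inside the ball of radius $r$.

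**The controller.** Start with a plan in $\Phi(x_0)$. At each later time, start with the shifted plan $(c_1,\dots,c_{N-1},0)$. At any time, if $x_t\in X_f$ and the zero plan is cheaper, start with that instead. Perform any number of iterations, possibly none, and apply $u_t=Kx_t+c_0$. Write $\ell_t=\ell(x_t,u_t)$.

**Theorem 3 (closed loop).** Assume (A1)–(A3) and $\varepsilon<\varepsilon^*$.

(a) All programs (S) are feasible, and $x_t\in X$, $u_t\in U$ for all $t$.

(b) There are constants $C,\Gamma$ and $\rho<1$, independent of the iteration counts and tolerances, such that
$$\sqrt{\ell_t}\le C\rho^t|x_0|+\Gamma\sum_{j<t}\rho^{t-1-j}|w_j| .$$
Thus the loop is exponentially ISS, with $\ell_2$ gain at most $\Gamma/(1-\rho)$ from $w$ to $\sqrt\ell$.

(c) Let $\beta(w)\ge0$ satisfy $|F(x,0)+w|_P^2-|x|_P^2+\ell(x,Kx)\le\beta(w)$ on $X_f\times W$. Fix $B\ge0$, and skip the iterations whenever $\sum_{j<t}(\ell_j-\beta(w_j))>B$. Then (a) and (b) still hold, and for a constant $\bar J$,
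$$\sum_{j<t}\ell_j\le B+\bar J+\sum_{j<t}\beta(w_j).$$

Taking $\beta$ constant in (c) recovers the bound of [1, Theorem 6].

**Corollary 4 (any convex disturbance set).** Assume (A1). Let $W_0\ni0$ be compact and convex, let $0<r<\varepsilon<\varepsilon^*$, and put $\Lambda=\sum_{j<N}\lambda^j$. There is a set $W\supseteq W_0$ for which the conclusions of Theorem 1 hold, and whose feasible set contains every plan that satisfies the $W_0$-constraints with margin
$$\frac{\Lambda r^2}{2(\varepsilon-r)} .$$
If $W_0$ lies in a ball of radius $r$, the size of (S) is unchanged. If $W_0$ is a union of $m$ compact convex pieces, each in a ball of radius $r$, the number of constraints grows by a factor of at most $m^N$.

Theorem 2(b) shows that the order $r^2$ cannot be improved in polynomial time unless P = NP. For closed-loop use, (A3) must hold for the enlarged set $W$.

**Scope.**

- Exactness refers to the policies $u=Kx+c$ used in [1]. The methods of [3, 4] also optimize the feedback.
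- As in [1], an initial feasible plan is needed, and convex programs are solved exactly.
- We minimize the nominal cost, because the worst-case cost of [1] can destroy ISS.
- We need no convex decomposition of $f$, but we do need a Lipschitz derivative and nonsingular $\partial_xF$. Nonsingularity holds for sufficiently finely sampled smooth systems with a fixed gain.
- The case $\varepsilon=\varepsilon^*$ is not treated, and no rate is claimed in Theorem 1(d).

## 3. The worst-case disturbance

The first lemma is classical [13].

**Lemma 1.** If $W$ is $\varepsilon$-convex, then for unit vectors $p,p'$ and $w\in W$,
$$p^\top(w-s(p))\le-\frac{|w-s(p)|^2}{2\varepsilon},\qquad|s(p)-s(p')|\le\varepsilon|p-p'|.\tag{2}$$

*Proof.* Write $s=s(p)$. For $0<t<1$ put $y=(1-t)s+tw$ and $\Delta=t(1-t)|w-s|^2$. Each defining ball, with centre $z$ and radius $r\le\varepsilon$, satisfies $|y-z|^2\le r^2-\Delta$. Hence $|y-z|\le r-\Delta/(2\varepsilon)$.

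It follows that $y+\Delta p/(2\varepsilon)\in W$, so $t\,p^\top(w-s)+\Delta/(2\varepsilon)\le0$. Dividing by $t$ and letting $t\to0$ gives the first inequality. Adding its instances for $(p,s(p'))$ and $(p',s(p))$ gives
$$|s(p)-s(p')|^2\le\varepsilon(p-p')^\top(s(p)-s(p')),$$
which implies the second. ∎

For the rest of this section assume (A1), (A2) and $q<1$. Fix a constraint of stage $k\ge1$ with $|a|=1$, and drop its index.

Let $\Phi_k$ be the set of plans that robustly satisfy all constraints of stages below $k$. For these plans, every trajectory has $(x_j,c_j)\in Z$ for $j<k$. Since $Z$ is convex, (A1) applies on the segments between any two such trajectories. We also write $T$ for its leading $k\times k$ block, whose norm is at most $\tau$.

By (A1), the adjoint vectors are nonzero and satisfy
$$|p_{j+1}|\ge\sigma^{i-j}|p_{i+1}|\quad(j\le i<k),\qquad|p_{j+1}|\le\lambda^{k-1-j}.\tag{3}$$

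**Lemma 2 (contraction).** For $c\in\Phi_k$, the map $\Psi:W^k\to W^k$ is a $q$-contraction in the norm $\|w\|_\sigma^2=\sum_j\sigma^{-j}|w_j|^2$.

*Proof.* Take $w,w'\in W^k$ and let $\delta$ denote differences between the corresponding quantities. Put $\alpha_j=\sigma^{-j/2}|\delta w_j|$ and $\xi_i=\sigma^{-i/2}|\delta x_i|$. The bound $|\delta x_i|\le\sum_{j<i}\lambda^{i-j-1}|\delta w_j|$ says that $\xi\le T\alpha$ componentwise.

With $A_j=\partial_xF(x_j,c_j)$ we have $\delta p_j=A_j'^\top\delta p_{j+1}+\delta A_j^\top p_{j+1}$ and $\delta p_k=0$. Therefore
$$|\delta p_{j+1}|\le L\sum_{j<i<k}\lambda^{i-j-1}|\delta x_i|\,|p_{i+1}|.\tag{4}$$
By (3), $|\delta p_{j+1}|\le E_j|p_{j+1}|$, where
$$E_j=L\sum_{j<i<k}\lambda^{i-j-1}\sigma^{-(i-j)}|\delta x_i|=L\sigma^{j/2}(T^\top\xi)_j .$$
By symmetry, also $|\delta p_{j+1}|\le E_j|p'_{j+1}|$. For nonzero vectors,
$$|p||p'|\,\Big|\frac p{|p|}-\frac{p'}{|p'|}\Big|^2=|p-p'|^2-(|p|-|p'|)^2\le|p-p'|^2 .$$
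So the normalized adjoints differ by at most $E_j$, and (2) gives $|\Psi(w)_j-\Psi(w')_j|\le\varepsilon E_j$. Consequently
$$\|\Psi(w)-\Psi(w')\|_\sigma\le\varepsilon L|T^\top T\alpha|\le q\|w-w'\|_\sigma.\qquad∎$$

**Lemma 3 (a tight convex majorant).** For $c\in\Phi_k$, the fixed point $w^*$ of $\Psi$ is the unique global maximizer of $G(c,\cdot)$ on $W^k$. If also $c+d\in\Phi_k$, then
$$\varphi(c+d)\le\varphi(c)+g(c)^\top d+\tfrac M2|d|^2.\tag{5}$$

*Proof.* Let $p_j$, $A_j=\partial_xF$ and $B_j=\partial_vF$ be evaluated along the trajectory of $(c,w^*)$. Compare it with the trajectory of $(c+d,w)$, for any $w\in W^k$. Taylor's formula gives
$$\delta x_{j+1}=A_j\delta x_j+B_jd_j+\delta w_j+r_j,\qquad|r_j|\le\tfrac L2\big(|\delta x_j|^2+|d_j|^2\big).$$
Multiply by $p_{j+1}^\top$ and sum over $j<k$. Since $\delta x_0=0$, the sum telescopes to
$$\mathcal E:=G(c+d,w)-G(c,w^*)-\nabla_cG(c,w^*)^\top d=\sum_{j<k}p_{j+1}^\top(\delta w_j+r_j).$$

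Weight each stage by the length of its adjoint. Put
$$\pi_j=|p_{j+1}|,\qquad S^2=\sum_{j<k}\pi_j|\delta w_j|^2,\qquad D^2=\sum_{j<k}\pi_j|d_j|^2 .$$
We have $|\delta x_{j+1}|\le\lambda|\delta x_j|+b|d_j|+|\delta w_j|$. Together with (3), this gives
$$\sqrt{\pi_i}\,|\delta x_i|\le\sum_{j<i}T_{ij}\sqrt{\pi_j}\,\big(|\delta w_j|+b|d_j|\big).$$
Hence $\sum_{i<k}\pi_i|\delta x_i|^2\le\tau^2(S+bD)^2$.

Since $w^*_j=s(p_{j+1}/\pi_j)$, inequality (2) gives $\sum_jp_{j+1}^\top\delta w_j\le-S^2/(2\varepsilon)$. Thus
$$\mathcal E\le-\frac{S^2}{2\varepsilon}+\frac{L\tau^2}2(S+bD)^2+\frac L2D^2.\tag{6}$$

For $d=0$ the right side is $-(1-q)S^2/(2\varepsilon)$, which is negative unless $w=w^*$. This proves the first claim.

In general, use $(S+bD)^2\le S^2/q+b^2D^2/(1-q)$. The $S^2$ terms in (6) cancel because $L\tau^2/q=1/\varepsilon$. By (3), $D^2\le\max\{1,\lambda\}^{N-1}|d|^2$. So $\mathcal E\le\frac M2|d|^2$, and maximizing over $w$ gives (5). ∎

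## 4. Proof of Theorem 1

**(a)** Let $c\in\Phi_k$, and let $\tilde w$ result from $m$ sweeps started anywhere in $W^k$. Since $W$ has diameter at most $2\varepsilon$, Lemma 2 gives
$$\zeta:=\max_j|\tilde w_j-w_j^*|\le2\varepsilon\sqrt N\,\max\{\sigma,\sigma^{-1}\}^{N/2}q^m .$$
With $\Lambda=\sum_{j<N}\lambda^j$, the states, and hence the values of $G$, differ by at most $\Lambda\zeta$.

By (3) and (4), $\sum_j|p_{j+1}|\le\Lambda$ and $\sum_j|\delta p_{j+1}|\le L\Lambda^3\zeta$. The nonconstant blocks of $\nabla_cG$ are $B_j^\top p_{j+1}$. So the gradients differ by at most $(L\Lambda^2+bL\Lambda^3)\zeta$. Since $\log\Lambda=O(N)$ and $\log(1/q)\ge1-q$, the stated number of sweeps guarantees (1).

The test examines the constraints in order of stage and rejects as soon as $G_i(c,\tilde w^i)+\eta>0$. If all stages below $k$ have passed, then by induction $c\in\Phi_k$. So (1) is valid at stage $k$, and passing that stage implies $c\in\Phi_{k+1}$. Hence accepted plans lie in $\Phi_{N+1}=\Phi(x)$. Since $G_i(c,\tilde w^i)\le\varphi_i(c)$, every plan with $\max_i\varphi_i\le-\eta$ is accepted.

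**(b)** Let $c\in\Phi(x)$. By (1),
$$\varphi_i(c)\le\bar\varphi_i\le\min\{0,\,\varphi_i(c)+\eta\}.\tag{7}$$
So $d=0$ is feasible for (S).

Let $d$ be any feasible point of (S). Trivially $c+d\in\Phi_0$. If $c+d\in\Phi_k$, then (1), (5) and (7) give, for each constraint of stage $k$,
$$\varphi_i(c+d)\le\bar\varphi_i+\tilde g_i^\top d+\eta|d|+\tfrac M2|d|^2\le0 .$$
By induction $c+d\in\Phi(x)$.

The objective of (S) is $\mu$-strongly convex and vanishes at the feasible point $0$. Its value at the minimizer $d$ is therefore at most $-\frac\mu2|d|^2$. It also majorizes $J(x,c+d)-J(x,c)$. Hence
$$J(x,c+d)\le J(x,c)-\tfrac\mu2|d|^2.\tag{8}$$

**(c)** The Fritz John conditions for the convex program (S) give weights $\nu\ge0$ of total mass one and vectors $|z_i|\le1$ with
$$\nu_0(\nabla_cJ+\mu d)+\sum_i\nu_i(\tilde g_i+\eta z_i+Md)=0,$$
where $\nu_i>0$ only for constraints active in (S). Therefore
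$$\Big|\nu_0\nabla_cJ+\sum_i\nu_ig_i(c)\Big|\le\max\{\mu,M\}|d|+2\eta .$$
For an active constraint, (7) gives
$$|\varphi_i(c)|\le|\bar\varphi_i|+\eta\le\big(|\tilde g_i|+1+\tfrac M2|d|\big)|d|+\eta .$$
By compactness, $|\tilde g_i|$ and $|d|$ are uniformly bounded. So $e(c^l)\le C'(|d^l|+\eta_l)$ for a constant $C'$. By (8), $\sum_l|d^l|^2\le2J(x,c^0)/\mu$. This proves $\sum_le(c^l)^2<\infty$.

A unique maximizer of a continuous function over a fixed compact set depends continuously on parameters. So $w^i$, $g_i$ and $e$ are continuous on $\Phi(x)$, and $e$ vanishes at every accumulation point.

Finally, a bounded sequence whose steps tend to zero has a connected set of accumulation points. If that set has an isolated point, it is a singleton.

**(d)** This is a standard random-search argument [14], made possible by the test in (a). Write $\hat c^l=c^l+d^l$. The plans remain feasible and the costs remain monotone, so (8) still gives $d^l\to0$.

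Consider the countably many closed balls $O$ with rational centre and positive rational radius. By the conditional Borel–Cantelli lemma, almost surely each has this property: if $O\subset B(\hat c^l,\varrho)$ for infinitely many $l$, then infinitely many trial plans land in $O$. Fix such an outcome.

Let $c^*$ be an accumulation point, so that $J(x,c^*)=\inf_lJ(x,c^l)$. Suppose some $c'\in\Phi(x)$ with $|c'-c^*|<\varrho$ is cheaper. Let $d$ be an MFCQ direction at $c'$. For small $t>0$, all the numbers
$$\varphi_i(c')+t\,g_i(c')^\top d+\tfrac M2t^2|d|^2$$
are negative. The induction in (b) then gives $\max_i\varphi_i(c'+td)<0$.

By continuity, the open ball $B(c^*,\varrho)$ contains a rational closed ball $O$ on which $\max_i\varphi_i<0$ and $J<J(x,c^*)$. A subsequence of $\hat c^l$ tends to $c^*$, so infinitely many trials land in $O$. Since $\eta_l\to0$, one of them is adopted. Its cost is below $\inf_lJ(x,c^l)$, a contradiction. ∎

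## 5. Proof of Theorem 2

### Part (a)

We build a system that is exactly critical, and then perturb its curvature by a quartic form that encodes a graph.

**Constants.** Since $\varepsilon L\tau^2>1$, continuity gives rationals $\sigma<\sigma_0<\lambda_0<\lambda$ such that
$$L_0:=1/(\varepsilon\tau_0^2)<L .$$
Here $T_0$ and $\tau_0$ are $T$ and $\tau$ formed with $\sigma_0,\lambda_0$. Fix positive rationals $\gamma\le(L-L_0)/50$ and $r\le\min\{\sigma_0-\sigma,\lambda-\lambda_0\}/L$. None of these numbers depends on the graph.

**Encoding a graph.** Take a graph on $n$ vertices with adjacency matrix $\mathcal A$ and clique number $\omega$, and an integer $2\le k\le n$. Deciding whether $\omega\ge k$ is NP-hard. Put $m(z)=\sum_{i,j}\mathcal A_{ij}z_i^2z_j^2$. The Motzkin–Straus theorem [15] states that
$$\max_{|z|=1}m(z)=1-1/\omega .$$
Let $t$ be the midpoint of $1-1/(k-1)$ and $1-1/k$, and put $h(z)=m(z)/|z|^4-t$. If $\omega<k$, then $h\le-1/(2n^2)$ everywhere. If $\omega\ge k$, then $h(\theta)\ge1/(2n^2)$ for some unit vector $\theta$.

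Choose a rational $L_1\in[L_0,\,L_0+\gamma/(2n^2)]$. This takes polynomial time because $L_0$ is a fixed algebraic number. With $\kappa=L_1+\gamma h$,
$$\omega<k\ \Rightarrow\ \kappa\le L_0\text{ everywhere},\qquad\quad\omega\ge k\ \Rightarrow\ \kappa(\theta)\ge L_0+\frac\gamma{2n^2}.\tag{9}$$

Let $H(z)=|z|^2/2$ for $|z|\le r$, and $H(z)=r|z|-r^2/2$ otherwise. Set $\psi=H\kappa$, with $\psi(0)=0$. On $\mathbb R\times\mathbb R^n$ define
$$F(y,z)=(\sigma_0y+\psi(z),\ \lambda_0z).$$
The input has no effect. Take $K=0$ and $U=[-1,1]$.

**Verification of (A1).** We have $\partial_im=4z_i\sum_j\mathcal A_{ij}z_j^2$ and
$$\partial_i\partial_jm=4\delta_{ij}\sum_l\mathcal A_{il}z_l^2+8\mathcal A_{ij}z_iz_j .$$
So on the unit sphere, $0\le m\le1$, $|\nabla m|\le4$ and $\|\nabla^2m\|\le12$. There the gradient and Hessian of $|z|^{-4}$ have norms $4$ and $20$. The product rule and homogeneity give
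$$|h|\le1,\qquad|\nabla h|\le8/|z|,\qquad\|\nabla^2h\|\le64/|z|^2 .$$

The map $\nabla H$ is the projection onto the ball of radius $r$, so it is 1-Lipschitz with $|\nabla H|\le\min\{r,|z|\}$. Also $0\le H\le\min\{r|z|,|z|^2/2\}$. Hence $|\nabla(Hh)|\le9r$, and $\|\nabla^2(Hh)\|\le1+16+32=49$ whenever $|z|\notin\{0,r\}$.

The gradient of $Hh$ is continuous everywhere, and a segment meets the exceptional set in finitely many points. So that gradient is 49-Lipschitz. Therefore $\nabla\psi$ has Lipschitz constant at most $L_1+49\gamma\le L$, and $|\nabla\psi|\le Lr$.

The Jacobian of $F$ differs from $\operatorname{diag}(\sigma_0,\lambda_0I)$ by at most $Lr$ in norm. Its singular values thus lie in $[\sigma,\lambda]$, and (A1) holds globally.

**The worst case.** Start at $(y_0,0)$ and write $w_j=(w_j^y,v_j)$. Then $z_i=\sum_{j<i}\lambda_0^{i-j-1}v_j$. To maximize $y_N$ one takes $w_j^y=\sqrt{\varepsilon^2-|v_j|^2}$. With $\bar y=\sigma_0^Ny_0+\varepsilon\sum_{j<N}\sigma_0^j$, this gives
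$$\sigma_0^{1-N}(y_N-\bar y)=\sum_{j<N}\sigma_0^{-j}\Big(\sqrt{\varepsilon^2-|v_j|^2}-\varepsilon+\psi(z_j)\Big).\tag{10}$$
For $|v|\le\varepsilon$ we have the elementary bounds
$$-\frac{|v|^2}{2\varepsilon}-\frac{|v|^4}{2\varepsilon^3}\le\sqrt{\varepsilon^2-|v|^2}-\varepsilon\le-\frac{|v|^2}{2\varepsilon}.$$

*Suppose $\omega<k$.* By (9), $\psi(z)\le L_0|z|^2/2$. Moreover $\sum\sigma_0^{-j}|z_j|^2\le\tau_0^2\sum\sigma_0^{-j}|v_j|^2$. Since $L_0\tau_0^2=1/\varepsilon$, the sum (10) is nonpositive. So $\max y_N\le\bar y$.

*Suppose $\omega\ge k$.* Choose a unit vector $\alpha$ with $|T_0\alpha|=\tau_0$, and set $v_j=\vartheta\sigma_0^{j/2}\alpha_j\theta$. Then $z_j=\vartheta\sigma_0^{j/2}(T_0\alpha)_j\theta$. For $\vartheta>0$ below a constant independent of the graph, $|v_j|\le\varepsilon$ and $|z_j|\le r$. Since $\kappa$ is even and homogeneous of degree zero, the sum (10) is at least
$$\frac{\vartheta^2}2\Big(\kappa(\theta)\tau_0^2-\frac1\varepsilon\Big)-C''\vartheta^4\ \ge\ \frac{\gamma\tau_0^2\vartheta^2}{4n^2}-C''\vartheta^4,$$
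with $C''$ independent of the graph. Take $\vartheta$ to be a small constant times $1/n$. Then $\max y_N\ge\bar y+2\delta$, where $\delta=C_0n^{-4}$ for a fixed rational $C_0\in(0,1]$.

**The constraints.** Take
$$X_f=[-Y,Y]\times[-Y_z,Y_z]^n,\qquad X=[-Y',Y']\times[-Y_z,Y_z]^n,$$
and choose $y_0$ so that $\bar y=Y-\delta$. The worst-case value of the constraint $y_N-Y\le0$ is then at most $-\delta$ if $\omega<k$, and at least $\delta$ if $\omega\ge k$.

For $j\le N$, the quantities $|z_j|$ and $|y_j-\sigma_0^jy_0|$ are bounded independently of the graph. So we can choose $Y_z$, $Y$, $Y'$ successively, of size polynomial in $n$, such that all other constraints hold with margin $1$ for the zero plan. This completes the reduction.

If $\lambda<1$, require also $Y_z\ge\varepsilon/(1-\lambda)$ and $Y\ge(\varepsilon+LrnY_z)/(1-\lambda)$. Since $|\psi(z)|\le Lr|z|$, this makes $X_f$ robustly invariant. Since $|F(x)|\le\lambda|x|$, (A3) holds with $Q=I$ and $P=(1-\lambda^2)^{-1}I$.

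### Part (b)

For some constant relative error, approximating the maximum cut of a cubic graph is NP-hard [16]. Take a cubic graph on $n$ vertices with Laplacian $\mathcal L$. Then $\|\mathcal L\|\le6$, and the maximum cut has at least $3n/4$ edges.

After decreasing $L$ we may assume it is rational. Fix a rational $\sigma_0\in(\sigma,\lambda)$ and put
$$F(y,z)=\big(\sigma_0y+\tfrac L{12}z^\top\mathcal Lz,\ \sigma_0z\big),\qquad W=X=X_f=[-h,h]^{n+1},$$
where $h$ is rational and $r/2\le h\sqrt{n+1}\le r$. Then (A1) holds for $r\le r_0:=\min\{\sigma_0-\sigma,\lambda-\sigma_0\}/L$.

A convex quadratic on a cube is maximized at a vertex. Starting from $x=0$, we get
$$\max y_2=(1+\sigma_0)h+\tfrac13Lh^2\cdot\mathrm{maxcut}.$$
The last term is at least $Lr^2/32$. An additive error $C_1r^2$ thus yields the maximum cut with relative error at most $32C_1/L$. Take $C_1$ small. ∎

## 6. Proof of Theorem 3

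Given Theorem 1(b), the argument follows established lines. We use the nominal cost as in [17] and the warm-start reset of [18]. The rule in (c) resembles the dissipation constraints of [19].

**(a)** Let $c\in\Phi(x)$ and let $c^+$ be its shift. By (A3),
$$c^+\in\Phi(F(x,c_0)+w)\quad\text{for all }w\in W.\tag{11}$$
Indeed, the first $N-1$ steps continue a trajectory of $c$, and the last step starts in $X_f$. Also $0\in\Phi(x)$ for $x\in X_f$. Now apply Theorem 1(b) inductively.

**(b)** Let $J_t$ be the cost of the plan $c$ applied at time $t$. Put
$$\bar J=N\max_{X\times U}\ell+\max_{X_f}|x|_P^2,\qquad C^2=\max\{\|P\|,\ \bar J/r_f^2\}.$$
If $x_t\in X_f$, the reset and (A3) give $J_t\le J(x_t,0)\le|x_t|_P^2$. Otherwise $|x_t|\ge r_f$ and $J_t\le\bar J$. In both cases $J_t\le C^2|x_t|^2$.

By (A3), $P\succeq Q$. So $\rho^2:=1-\lambda_{\min}(Q)/C^2$ lies in $[0,1)$, and $J_t-\ell_t\le\rho^2J_t$. The terminal inequality in (A3) gives
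$$J(F(x_t,c_0),c^+)\le J_t-\ell_t .$$

By (11), the nominal trajectories of $c^+$ from $F(x_t,c_0)$ and from $x_{t+1}$ both satisfy the constraints. They therefore differ by at most $\lambda^k|w_t|$ at stage $k$. The function $\sqrt J$ is a norm of the stacked states and inputs, and neither the reset nor the iterations increase it. The triangle inequality gives
$$\sqrt{J_{t+1}}\le\rho\sqrt{J_t}+\Gamma|w_t|,\qquad\Gamma^2=\|Q+K^\top RK\|\sum_{k<N}\lambda^{2k}+\|P\|\lambda^{2N}.$$
Iterate this and use $\ell_t\le J_t$. The gain bound follows from Young's convolution inequality.

**(c)** Put $D_t=\sum_{j<t}(\ell_j-\beta(w_j))$. Suppose $D_t>B$, and let $t_0<t$ be the last earlier time with $D_{t_0}\le B$. At times $t_0+1,\dots,t$ the plan is only shifted, or reset to zero inside $X_f$. Hence $x_j\in X_f$ and $u_j=Kx_j$ for $t_0+N\le j<t$.

The terms of $D_t-D_{t_0}$ with $j<t_0+N$ contribute at most $N\max\ell$. By the inequality defining $\beta$, the remaining terms telescope to at most $\max_{X_f}|x|_P^2$. So $D_t\le B+\bar J$. ∎

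## 7. Proof of Corollary 4

Let $V$ be a compact convex set inside a ball of radius $r$. Translate so that this ball is centred at $0$. Put $\varepsilon'=\varepsilon-r$ and
$$\widehat V=\{w:\ |w|^2+2\varepsilon'\operatorname{dist}(w,V)\le r^2\}.$$
Then $V\subseteq\widehat V$, and every point of $\widehat V$ is within $\Delta=r^2/(2\varepsilon')$ of $V$.

Let $h_V$ be the support function of $V$. Since $\operatorname{dist}(w,V)=\max_{|a|\le1}(a^\top w-h_V(a))$,
$$\widehat V=\bigcap_{|a|\le1}\big\{w:\ |w+\varepsilon'a|^2\le r^2+2\varepsilon'h_V(a)+\varepsilon'^2|a|^2\big\}.$$
Each of these balls has radius at most $r+\varepsilon'=\varepsilon$, so $\widehat V$ is $\varepsilon$-convex. If $V$ is a polytope, the support points of $\widehat V$ are found by a second-order cone program.

Write $W_0=V_1\cup\dots\cup V_m$ with pieces of this kind, cutting by a grid if necessary. Set $W=\bigcup_l\widehat V_l$. Replace each constraint of stage $k$ by $m^k$ constraints, one for each product $\widehat V_{l_0}\times\dots\times\widehat V_{l_{k-1}}$. Lemmas 2 and 3 use only that each $w_j$ ranges over some $\varepsilon$-convex subset of $W$. So they, and the proof of Theorem 1, apply unchanged.

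Now let $c$ satisfy the $W_0$-constraints with margin $\Lambda\Delta$, and suppose inductively that $c\in\Phi_k$ for $W$. Given $w\in W^k$, choose $w'\in W_0^k$ with $|w_j-w'_j|\le\Delta$. Both trajectories lie in $Z$ before stage $k$, so their states at stage $k$ differ by at most $\Lambda\Delta$. Hence $c\in\Phi_{k+1}$, which completes the induction. ∎

## 8. Three examples for the scheme of [1]

**The nominal iteration can stop at a local maximum.** Take $x^+=x/2+u^2$, $x_0=-1$, $N=1$, $K=0$, $Q=R=1$, $P=2$ and $X=U=X_f=[-1,1]$. The assumptions of [1] hold. The cost is $J(u)=\frac32-u^2+2u^4$, which has a strict local maximum at $0$.

At the seed $u=0$, every admissible tube contains $-1/2$. The convex cost is therefore at least $\frac32+c^2$, with equality attainable at $c=0$. So the iteration never moves. Thus [1, Theorem 3] must be read as a first-order statement, and an extra step such as that in Theorem 1(d) is needed to reach local minimizers.

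**The tubes are conservative at first order.** Let $F$ be one half of the planar rotation by $\pi/4$, and let $W$ be the disc of radius $\varepsilon$. After two steps the reachable set is a disc of radius $3\varepsilon/2$. The box recursion of [1] gives half-width $(1+1/\sqrt2)\varepsilon$. The functions $\varphi_i$ used here have no such gap.

**The robust controller need not be ISS.** Take $x^+=x/2+u+w$ and $W=[-h,3h]$ with $0<h\le1/6$. Use the horizon, gain, weights and constraints of the first example. As terminal boxes take the intervals in $[-1,1]$ that contain $0$.

At $x=0$, the worst-case cost is at least $u^2+2(|u+h|+2h)^2$. This expression has the unique minimizer $u=-h$, where the bound is attained. So the controller leaves the origin even when $w\equiv0$, which Theorem 3(b) excludes for ours.

## References

1. Y. Lishkova, M. Cannon. A successive convexification approach for robust receding horizon control. arXiv:2302.07744.
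2. J. Buerger, M. Cannon. Robust adaptive NMPC using ellipsoidal tubes. arXiv:2603.05029.
3. F. Badalamenti, J. A. Borja-Conde, F. Fele, T. Alamo, D. Limon. Configuration-constrained tube MPC for difference-of-convex nonlinear systems. arXiv:2609.07809.
4. A. P. Leeman, J. Köhler, M. N. Zeilinger. Guaranteed robust nonlinear MPC via disturbance feedback. arXiv:2509.18760.
5. D. Lee, K. Turitsyn, J.-J. Slotine. Robust model predictive control for nonlinear systems using convex restriction. arXiv:2003.00345.
6. B. Houska, M. Diehl. Nonlinear robust optimization via sequential convex bilevel programming. *Math. Program.* 142 (2013).
7. C. A. Floudas, O. Stein. The adaptive convexification algorithm: a feasible point method for semi-infinite programming. *SIAM J. Optim.* 18 (2007).
8. T. Lew, R. Bonalli, M. Pavone. Convex hulls of reachable sets. arXiv:2303.17674.
9. B. T. Polyak. Convexity of nonlinear image of a small ball with applications to optimization. *Set-Valued Anal.* 9 (2001).
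10. G. Reißig. Computing abstractions of nonlinear systems. arXiv:0910.2187. A. Weber, G. Reißig. Classical and strong convexity of sublevel sets and application to attainable sets of nonlinear systems. arXiv:1311.4989.
11. I. A. Krylov, F. L. Chernousko. On a method of successive approximations for the solution of problems of optimal control. *USSR Comput. Math. Math. Phys.* 2 (1963).
12. A. Auslender, R. Shefi, M. Teboulle. A moving balls approximation method for a class of smooth constrained minimization problems. *SIAM J. Optim.* 20 (2010).
13. J.-P. Vial. Strong convexity of sets and functions. *J. Math. Econom.* 9 (1982).
14. F. J. Solis, R. J.-B. Wets. Minimization by random search techniques. *Math. Oper. Res.* 6 (1981).
15. T. S. Motzkin, E. G. Straus. Maxima for graphs and a new proof of a theorem of Turán. *Canad. J. Math.* 17 (1965).
16. P. Alimonti, V. Kann. Some APX-completeness results for cubic graphs. *Theoret. Comput. Sci.* 237 (2000).
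17. D. Limon et al. Input-to-state stability: a unifying framework for robust model predictive control. In *Nonlinear Model Predictive Control*, Springer, 2009.
18. G. Pannocchia, J. B. Rawlings, S. J. Wright. Conditions under which suboptimal nonlinear MPC is inherently robust. *Systems Control Lett.* 60 (2011).
19. H. Chen, C. W. Scherer. Moving horizon H∞ control with performance adaptation for constrained linear systems. *Automatica* 42 (2006).
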